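# Monitoring timed automata with any number of clocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grez, Mazowiecki, Pilipczuk, Puppis and Riveros showed that acceptance of a stream by a one-clock timed automaton $\mathcal A$ can be maintained in amortised time $2^{O(|\mathcal A|)}$ per symbol. They asked whether constant amortised time is possible with more clocks. We extend their theorem to any fixed number $k$ of clocks, with amortised time $O(|\mathcal A|^3n^{k-1})$ on streams of length $n$. For one clock this is an exponential improvement. The exponent $k-1$ is optimal under the $k$-Orthogonal Vectors conjecture. We also answer their question negatively for the word RAM, without any hypothesis: a fixed two-clock automaton requires $\Omega(\log n/(\log\log n)^2)$ amortised cell probes per symbol, even with randomisation and even if all time spans equal 1.

## 1. Introduction

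### The problem

A *timed automaton* $\mathcal A$ [1] has a finite alphabet $\Sigma$, a finite set of states, some initial and some final, and clocks $x_1,\dots,x_k$. A transition is a tuple $(p,a,\gamma,p',Y)$. Here $p,p'$ are states, $a\in\Sigma$, and $Y\subseteq[k]=\{1,\dots,k\}$ lists the clocks to reset. The guard $\gamma$ is built with $\wedge,\vee$ from atoms $\mathtt{true}$, $x_i<c$, $x_i=c$, $x_i>c$. The size $|\mathcal A|$ counts states, clocks and occurrences of atoms. It ignores the magnitudes of the constants $c$.

A *stream* is a word over $\Sigma\cup\mathbb R_{>0}$. Clocks start at 0. A *span* $d>0$ adds $d$ to all clocks. A letter fires a nondeterministically chosen transition on that letter whose guard holds. A word is accepted if some run leads from an initial state to a final state. A stream is *discrete* if all its spans equal 1.

A *monitor* is initialised with the clock constants and receives the stream one symbol at a time (an *update*). A *query* asks whether the current prefix is accepted. The monitor has *amortised time* $t(n)$ if initialisation, $n$ updates and a query after each update take total time at most $n\,t(n)$, whatever the constants are.

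### Previous results

Grez et al. [2] proved that every fixed one-clock automaton can be monitored in constant amortised time, and in constant worst-case time on discrete streams. The constant is $2^{O(|\mathcal A|)}$ [3]. To my knowledge this is the best known bound. García and Riveros [4] obtain constant update time together with enumeration of matches, for a deterministic, monotonic class of one-clock automata.

For $k$ clocks, direct simulation costs $O(n^k)$ per symbol. Whether constant amortised time is possible for $k\ge2$ was left open in [2]. The lower bound in [2] needs a stronger model, with guards such as $x+y=c$. It also assumes the 3SUM conjecture, which has since been refuted, including for real inputs [5]. I know of no previous super-constant lower bound for monitoring a fixed ordinary timed automaton.

### New results

Let $q$ be the number of states, and let $c_1<\dots<c_\kappa=C$ be the positive constants of $\mathcal A$. If there are none, add the constant 1. Put
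$$\Delta=\kappa\, q\,|\mathcal A|\le|\mathcal A|^3 .$$
The *time stamps* of a stream are 0 and the partial sums of its spans. Let $W$ be the largest number of time stamps of the current prefix that lie in a closed interval of length $C$. After $n$ symbols, $W\le n+1$. On discrete streams, also $W\le C+1$.

**Theorem 1.** Fix $k\ge1$. Every $k$-clock timed automaton has a deterministic monitor with initialisation time $O(\Delta)$, query time $O(1)$ and amortised update time $O(\Delta W^{k-1})$. On discrete streams the update bound holds in the worst case. The hidden constants depend only on $k$.

For $k=1$ this is the main theorem of [2, 3] with $2^{O(|\mathcal A|)}$ replaced by $O(|\mathcal A|^3)$. As in [2], the model is the real RAM without rounding, and the algorithm only adds, subtracts and compares reals. If the constants and spans are $O(\log n)$-bit integers, it runs on a word RAM with $O(\log n)$-bit words.

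On arbitrary streams, amortisation cannot be avoided.

**Proposition 2.** Every one-clock automaton has a monitor with worst-case time $O(|\mathcal A|^4\log(W+1))$ per operation. For some fixed one-clock automaton, every deterministic real-RAM monitor needs worst-case time $\Omega(\log n)$ per operation.

Section 4 defines a fixed $k$-clock automaton $\mathcal U_k$ whose only guards are $\mathtt{true}$, $x_i<C$ and $x_i=C$, for a single constant $C$.

**Theorem 3.** Consider any randomised cell-probe monitor for $\mathcal U_2$ with word size $(\log n)^{O(1)}$ that answers each query correctly with probability at least $2/3$. For all large $n$ there are an integer $C\le n$ and a discrete stream of length $n$ on which the monitor, queried after every symbol, makes
$$\Omega\!\left(\frac{n\log n}{(\log\log n)^2}\right)$$
probes in expectation.

Hence, on the word RAM, all $k$-clock automata can be monitored in constant amortised time if and only if $k\le1$. Like every cell-probe bound, Theorem 3 does not apply to registers of unbounded precision.

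The last result is conditional. In the *$k$-list formula problem* we are given $k$ lists of $m$ vectors in $\{0,1\}^d$ and a Boolean formula of size $s$ on $kd$ variables. We must decide whether some choice of one vector from each list satisfies the formula. The special case of the formula $\bigwedge_{j\le d}\bigvee_{c\le k}\neg y_{c,j}$ is $k$-Orthogonal Vectors ($k$-OV). The $k$-OV conjecture says that no $\varepsilon>0$ allows time $m^{k-\varepsilon}d^{O(1)}$. It remains open despite the announced refutations of the Strong Exponential Time Hypothesis; see [6].

**Theorem 4.** Fix $k\ge2$ and $\alpha\ge0$. If $\mathcal U_k$ can be monitored on discrete streams in amortised time $O(n^\alpha)$, then the $k$-list formula problem can be solved in time $m^{1+\alpha}(s+d)^{O(1)}$.

So any exponent $\alpha<k-1$ would refute the $k$-OV conjecture. By splitting the variables into $k$ groups, it would also decide satisfiability of arbitrary $N$-variable formulas in time $2^{(1-\delta)N}s^{O(1)}$ for some $\delta>0$.

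### Sources of the methods

Grouping clock values by the intervals between constants comes from [2]. Lemma 5 adapts sliding-window aggregation [7] and global rebuilding [8].

The proof of Theorem 3 uses the information-transfer tree of Pătraşcu and Demaine [9] and a variant of cell sampling [10, 11]. Our symbols carry only $O(1)$ bits, so information transfer alone is too weak. Clifford, Jalsenius and Sach [12] met this obstacle for a different streaming problem and used unbalanced intervals, as we do.

The use of branching programs in Theorem 4 follows [13].

## 2. Queues under linear maps

In Sections 2 and 3, vectors are Boolean row vectors of length $q$, matrices are Boolean $q\times q$ matrices, and addition is OR. A *linear queue* stores a sequence of vectors and supports four operations:

- $\mathrm{push}(v)$ appends $v$;
- $\mathrm{pop}()$ removes and returns the first vector of a nonempty queue;
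- $\mathrm{sum}()$ returns the sum of all stored vectors;
- $\mathrm{apply}(M)$ replaces every stored vector $v$ by $vM$.

**Lemma 5.** Suppose each matrix is given as a list of at most $s$ nonzero entries, where $s\ge q$. Then creating an empty linear queue, and each operation on it, takes worst-case time $O(qs)$.

*Proof.* A *snapshot* at some moment consists of the vectors $u_1,\dots,u_f$ then in the queue, together with their suffix sums. A *journal* since that moment consists of:

- the list of subsequent operations and the number $d$ of pops among them;
- a matrix $P$, initially the identity, replaced by $PM$ at each $\mathrm{apply}(M)$;
- a vector $y$, initially zero, replaced by $y+v$ at each $\mathrm{push}(v)$ and by $yM$ at each $\mathrm{apply}(M)$.

Multiplying a dense matrix by $M$, on either side, costs $O(qs)$. So a journal is maintained in time $O(qs)$ per operation. As long as $d\le f$, the snapshot and journal give all outputs in time $O(q^2)$: the $d$-th pop returns $u_dP$, and the sum is $(u_{d+1}+\dots+u_f)P+y$.

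Given the snapshot and the next $\ell\ge1$ operations, we can compute the snapshot after these operations in time $O((f+\ell)qs)$. Scan the operations backwards with a matrix $P'$, initially the identity. At $\mathrm{apply}(M)$ set $P':=MP'$. At $\mathrm{push}(v)$ output $vP'$. At the end output $u_fP',\dots,u_1P'$. Reverse the output, discard the popped prefix, and compute the suffix sums.

Now divide the operations into phases $0,1,2,\dots$. If the queue has length $f_j$ at the start of phase $j$, this phase has $\ell_j=\max(1,\lfloor f_j/4\rfloor)$ operations. Let $S_j$ be the snapshot at its start, so $S_0$ is empty.

During phase $j\ge1$ we maintain the journals since $S_{j-1}$ and since $S_j$. We also compute $S_j$ from $S_{j-1}$ and the operations of phase $j-1$, doing a $1/\ell_j$ share of this work before each operation. Since $|f_j-f_{j-1}|\le\ell_{j-1}$, we have $f_{j-1}+\ell_{j-1}=O(\ell_j)$. Each share therefore costs $O(qs)$.

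If $\ell_j=1$, then $S_j$ is ready before the only operation of the phase, and we answer from $S_j$. If $\ell_j\ge2$, then $f_j\ge8$, which forces $f_{j-1}\ge4$. Hence $\ell_{j-1}\le f_{j-1}/4$ and $\ell_j\le5f_{j-1}/16$. The two phases together contain fewer than $f_{j-1}$ pops, so we can answer from $S_{j-1}$ throughout phase $j$. ∎

## 3. The algorithm

We prove Theorem 1 using Lemma 5 with $s=|\mathcal A|$.

### Configurations

Partition $[0,\infty)$ into the *bands*
$$\{0\},\quad B_1=(0,c_1),\quad B_2=\{c_1\},\quad B_3=(c_1,c_2),\quad\dots,\quad B_{2\kappa}=\{C\},\quad (C,\infty).$$
The bands of the clocks determine all guards, which can then be evaluated in total time $O(|\mathcal A|)$.

Let $t$ be the current time and $T$ the set of time stamps in $[t-C,t)$. Give a clock the label $\mathsf{new}$ if its value is 0, and $\mathsf{old}$ if its value exceeds $C$. Otherwise label it by $t$ minus its value, which is an element of $T$. For a tuple $r\in(T\cup\{\mathsf{new},\mathsf{old}\})^k$, let $V(r)$ be the characteristic vector of the states reachable on the current prefix with labels $r$.

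Call $r$ *inner* if $r\in T^k$, and *border* otherwise. There are at most $2k(|T|+2)^{k-1}=O(W^{k-1})$ border tuples, so we can afford to treat them one by one. Inner tuples are treated along lines. A *line in direction $c\in[k]$* is given by fixing every coordinate except the $c$-th to an element of $T$. There are $O(W^{k-1})$ lines. For $k=1$ there is always exactly one.

### The data structure

We store $t$, the answer to the query, and the following.

1. Lists $T_1,\dots,T_{2\kappa}$, where $T_j$ holds the stamps $\tau\in T$ with $t-\tau\in B_j$, oldest first.
2. A table of $V(r)$ for all border tuples $r$.
3. A table holding $2\kappa$ linear queues for each line. Queue $j$ of a line in direction $c$ contains the vectors $V(r)$ for the tuples $r$ on that line with $r_c\in T_j$, in the order of $T_j$.

Thus each inner vector is represented $k$ times, once for each direction.

For $k\ge2$ the tables are arrays indexed by ranks in $T$. Whenever $T$ changes, we recompute the ranks and copy the tables, with queues copied by pointer. This costs $O(qW^{k-1})$. For $k=1$ the tables have a constant number of entries and no ranks are needed.

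Initially $T$ is empty, $V(\mathsf{new},\dots,\mathsf{new})$ is the set of initial states, and all other vectors are zero. Initialisation, including sorting the distinct constants, takes time $O(\Delta)$.

### Reading a letter $a$

A transition with reset set $Y$ takes $r$ to the tuple $r[Y]$ in which the coordinates in $Y$ are replaced by $\mathsf{new}$. This tuple is inner only if $r$ is inner and $Y=\emptyset$. Start a new border table filled with zeros, and perform the following steps in order.

1. For each border tuple $r$ and each transition $(p,a,\gamma,p',Y)$ enabled at $r$, add entry $p$ of $V(r)$ to entry $p'$ of the new vector at $r[Y]$.
2. For each queue, with direction $c$ say, obtain its sum $y$. All tuples in the queue have the same bands. For each transition $(p,a,\gamma,p',Y)$ enabled on these bands with $Y\ne\emptyset$ and $\min Y=c$, add entry $p$ of $y$ to entry $p'$ of the new vector at $r[Y]$. Since $c\in Y$, this target is the same for all tuples $r$ in the queue.
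3. For each queue, call $\mathrm{apply}(M)$, where $M$ is the matrix of the $a$-transitions that are enabled on its bands and reset no clock.

Step 1 handles all transitions from border tuples. Step 2 handles every resetting transition from an inner tuple exactly once. Step 3 handles the remaining transitions in all $k$ copies. So the structure is correct afterwards.

We recompute the query answer from the border table and the sums of the queues in direction 1. There are $O(\kappa W^{k-1})$ queues, so the whole update costs $O(\Delta W^{k-1})$.

### Reading a span $d$

A span changes only labels and bands, so the query answer stays the same.

*Birth.* Append the current time $t$ to $T_1$, and replace $\mathsf{new}$ by $t$ in all border tuples. Tuples containing $\mathsf{new}$ now get the zero vector. Relabelled tuples containing $\mathsf{old}$ stay in the border table. The other relabelled tuples are exactly the new inner tuples.

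Each existing line gains one tuple, whose vector we push to its queue 1. For $k\ge2$ there are also $O(W^{k-2})$ new lines, namely those with a fixed coordinate equal to $t$. They consist entirely of new inner tuples, and we build their queues by pushes. Birth costs $O(\Delta W^{k-1})$.

*Moves.* Set $t:=t+d$. For $j=1,\dots,2\kappa$ in turn, do the following while $T_j$ is nonempty and its first stamp $\tau$ has age $t-\tau$ to the right of $B_j$. Remove $\tau$ from $T_j$ and pop queue $j$ of every line. Then:

- If $j<2\kappa$, append $\tau$ to $T_{j+1}$ and push each popped vector to queue $j+1$ of its line.
- If $j=2\kappa$, the stamp expires. The vector of every inner tuple containing $\tau$ has just been popped. Take each inner or border tuple containing $\tau$ once, and add its vector to the border tuple obtained by replacing every $\tau$ by $\mathsf{old}$. Delete the tuples containing $\tau$ and the lines with a fixed coordinate equal to $\tau$.

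The concatenation $T_{2\kappa}\cdots T_1$ stays sorted, and the queues always mirror these lists. So at the end every stamp is in the correct list, and the structure is correct.

One move costs $O(q|\mathcal A|W^{k-1})$. Each span creates one stamp, and each stamp makes at most $2\kappa$ moves in its lifetime. This gives the amortised bound.

A stamp leaves $T_j$ during an update only if its age was not to the right of $B_j$ before the update and is so afterwards. On a discrete stream the ages are distinct integers that grow by 1, so for each $j$ at most one stamp leaves $T_j$. An update then makes at most $2\kappa$ moves, which gives the worst-case bound. Theorem 1 follows. ∎

**Remark.** The proof counts every run exactly once and uses only the semiring axioms. So if transitions carry weights from any semiring, it maintains the total weight of the accepting runs, with the same bounds counted in semiring operations. Examples are the number of accepting runs and the minimum cost of one. The structure of [2], in contrast, relies on there being finitely many sets of states.

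### Proof of Proposition 2

*Upper bound.* For $k=1$, store each list $T_j$ with its vectors in the leaves of a 2–3 tree. Each node holds its range of stamps, the sum of the vectors below it, and a pending matrix still to be applied to its descendants. Pending matrices are pushed to the children before a node is searched or restructured.

Then sum and apply touch only the root. Appending, splitting by stamp and concatenating touch $O(\log(W+1))$ nodes, at cost $O(q^3)$ each. All moves out of $T_j$ become one split and one concatenation. For $j=2\kappa$, the sum of the part split off is added to $V(\mathsf{old})$ instead. This gives the bound.

*Lower bound.* Take the automaton that guesses an occurrence of the letter $a$, resets its clock there, and accepts on the letter $b$ if the clock equals 1. Feed it $(\delta a)^n$ with $\delta=1/(2n)$. Then give it a span $d$, the letter $b$ and a query. Exactly $n$ values $d>0$ are accepted.

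The memory after the prefix is fixed. So the last three operations form a computation tree in the single real input $d$, of depth $s$ say. It has at most $3^s$ comparisons. Each tests the sign of a rational function of $d$ whose numerator and denominator have degree at most $2^s$. Every accepted $d$ is a zero of a tested function that is not identically zero, since otherwise a whole neighbourhood of $d$ would follow the same path. Hence $n\le6^s$. ∎

## 4. An automaton that simulates an array

Let $G=\{0,1\}^3$. The states of $\mathcal U_k$ are $s_1,\dots,s_k$ and the pairs in $G\times\{0,1\}$. Write $s_{k+1}=(000,0)$. The initial state is $s_1$, and the final states are those in $G\times\{1\}$. There are two kinds of letters.

- **$\#_c$, for $c\in[k]$.** Every state has an unguarded loop on this letter, without resets. There is also an unguarded transition $s_c\to s_{c+1}$ that resets $x_c$.
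- **$(c,f,\Phi)$, for $c\in[k]$, $f\colon G\to G$ and $\Phi\subseteq G$.** From $(g,0)$ or $(g,1)$, if $x_c<C$, go to $(g,0)$. If $x_c=C$, reset $x_c$ and go to $(f(g),1)$ when $g\in\Phi$, and to $(f(g),0)$ otherwise. The states $s_1,\dots,s_k$ have no transitions on these letters.

Given $m$, set $C=km$. We use streams $1\,a_1\,1\,a_2\cdots$ divided into *rounds* of $km$ letters. *Slot* $(c,i)$, for $c\in[k]$ and $i\in[m]$, is letter number $(c-1)m+i$ of a round. In the initial round it holds $\#_c$. In every later round it holds some letter $(c,f,\Phi)$.

**Lemma 6.** Consider an array $[m]^k\to G$ with all entries initially $000$. Let a letter $(c,f,\Phi)$ in slot $(c,i)$ apply $f$ to all entries whose $c$-th index is $i$. The prefix ending with this letter is accepted by $\mathcal U_k$ if and only if one of these entries was in $\Phi$ just before the letter.

*Proof.* A run can continue beyond the initial round only if it reaches $s_{k+1}$ in that round. Such runs correspond bijectively to tuples $(i_1,\dots,i_k)\in[m]^k$, where $x_c$ is reset in slot $(c,i_c)$. From then on each run is deterministic.

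A round lasts $C$ time units. By induction, the run resets $x_c$ precisely in slot $(c,i_c)$ of every round. So in slot $(c,i)$ it has $x_c\le C$, with equality exactly when $i=i_c$. The $G$-component of its state therefore evolves as the array entry $(i_1,\dots,i_k)$. Its new state is final exactly when $i=i_c$ and that entry was in $\Phi$. ∎

### Proof of Theorem 4

We use formula balancing [14] and Barrington's theorem [15]. Together they convert a formula of size $s$, in time $s^{O(1)}$, into a sequence of instructions $(y,\pi^0,\pi^1)$. Here $y$ is a variable, and $\pi^0,\pi^1$ are permutations of five points. Under any assignment, composing the selected permutations $\pi^y$ in order gives the identity if the formula is false and a 5-cycle if it is true. Take the five points to be elements of $G$, including $000$, and let the permutations fix the other elements.

After the initial round, use one round for each instruction. Suppose $y$ is bit $j$ of the vector from list $c$. In slot $(c,i)$, apply $\pi^b$, where $b$ is bit $j$ of the $i$-th vector of that list. In all other slots apply the identity. Use $\Phi=\emptyset$ throughout.

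Afterwards, entry $(i_1,\dots,i_k)$ differs from $000$ exactly when the corresponding vectors satisfy the formula. One more round, with identity maps and $\Phi=G\setminus\{000\}$, detects such an entry. The stream has length $m\,s^{O(1)}$, so monitoring it takes time $m^{1+\alpha}s^{O(1)}$. ∎

## 5. The unconditional lower bound

We prove Theorem 3. Logarithms are binary, and $n$ is sufficiently large.

### Model and parameters

Memory consists of $2^w$ cells of $w$ bits. A *probe* reads one cell and may overwrite it. Other computation is free, and so is initialisation. An operation may use its argument, its position in the stream, $n$, $C$, and a random string independent of the input. Any other information about the past must be obtained by probes. Lower bounds in this model apply to the word RAM.

Let $\lambda=\lceil\log n\rceil$. Taking the majority of a constant number of independent copies, we may assume that each answer is wrong with probability at most $1/64$. Enlarging the cells if necessary, we may assume $\lambda\le w\le\lambda^{O(1)}$. Define:

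- $h$, the least power of two with $h\ge w$;
- $L=2\log h$, so that $2^L=h^2$;
- $\beta=6\lambda hL$;
- $R=\beta^H$, the largest power of $\beta$ that is at most $n^{1/3}$;
- $m=\big\lfloor n/(4+4R(2L+1))\big\rfloor$.

Then
$$H=\Theta\!\left(\frac{\log n}{\log\log n}\right),\qquad RL\,2^L\le m,\qquad n\le10RLm. \tag{1}$$

### The hard streams

We first fix vectors $v_1,\dots,v_R\in\mathbb F_2^m$ with the following property.

> **(∗)** For every interval $I\subseteq[R]$ and every set of at most $|I|/(3\lambda)$ indices $j\in[m]$, the vectors $(v_\rho[j])_{\rho\in I}$ are linearly independent.

To see that they exist, choose them uniformly at random. If (∗) fails, then for some $s\ge1$, the vectors of some $s$ indices sum to zero on an interval of length exactly $3\lambda s$. This has probability at most $\sum_{s\ge1}Rm^s2^{-3\lambda s}\le\sum_{s\ge1}n^{-s}<1$.

Consider a matrix $M\in\mathbb F_2^{m\times m}$, initially zero. By (1), we can name $RL2^L$ distinct columns by the triples $(\rho,l,z)\in[R]\times[L]\times\{0,1\}^L$. We perform $R$ *stages*. For stage $\rho$, choose $u_\rho\in\mathbb F_2^m$ and $z_{\rho,1},\dots,z_{\rho,m}\in\{0,1\}^L$, all uniformly and independently. The stage does two things:

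1. It sets $M:=M+u_\rho v_\rho^{\mathsf T}$.
2. It reports $M[i,(\rho,l,z_{\rho,i})]$ for all $i\in[m]$ and $l\in[L]$. We call these $Lm$ bits the *answers* of the stage.

We implement a stage by $2L+1$ rounds of $\mathcal U_2$, using Lemma 6. The first array index is the column $j$, and the second is the row $i$. Write the array entry as $(p,a,b)$. The bit $p$ will equal $M[i,j]$. In each round, the slot of column $j$ sets the bit $b$ throughout that column. The row slots come afterwards and use $b$.

- **One update round.** Column $j$ sets $b:=v_\rho[j]$. Row $i$ sets $p:=p\oplus(u_\rho[i]\wedge b)$ and $a:=1$.
- **Selection rounds $l=1,\dots,L$.** A column named $(\rho',l',z)$ sets $b:=z[l]$, and an unnamed column sets $b:=0$. Row $i$ sets $a:=0$ if $b\ne z_{\rho,i}[l]$.
- **Reading rounds $l=1,\dots,L$.** A column sets $b:=1$ if its name has the form $(\rho,l,z)$, and $b:=0$ otherwise. Row $i$ changes nothing and uses $\Phi=\{111\}$.

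All other slots use $\Phi=\emptyset$. In reading round $l$, the only entry of row $i$ with $a=b=1$ is in column $(\rho,l,z_{\rho,i})$. So the query after the slot of row $i$ asks for the required answer.

A round has $4m$ symbols, counting spans. The initial round and the $R$ stages therefore have at most $n$ symbols, and we pad with unit spans to length $n$.

Let $P$ be the total number of probes on this random stream. We bound $\mathbb E[P]$ from below, and may assume that $\mathbb E[P]\le\lambda n$.

### Charging probes to a tree

Arrange the stages, in order, as the leaves of a complete $\beta$-ary tree of height $H$. Call a node *late* if it is among the last $\beta/2$ children of its parent. For a late node, let $J$ be the interval of stages below it, and let $I$ be the interval of stages below its left siblings. Let $X$ be the number of cells probed both during $I$ and during $J$.

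Charge each such cell to its first probe in $J$. Since $I$ immediately precedes $J$, the previous probe of that cell lies in $I$. These two probes determine the node: it is the child, on the side of the later probe, of the lowest common ancestor of their stages. So no probe is charged twice, and
$$\sum_{\text{late nodes}}X\le P. \tag{2}$$

**Lemma 7.** Let $D\in\{1,\beta,\dots,\beta^{H-1}\}$, $N=DLm$ and $\theta=\lfloor N/(200\log w)\rfloor$. For a uniformly random late node with $|J|=D$, we have $\mathbb E[X]\ge\theta/8$.

The idea is as follows. If $X$ is usually small, then one small set of cells suffices, with non-negligible probability, to answer $h$ independent versions of $J$. But those answers contain more information than the set can hold.

*Proof.* Suppose $\mathbb E[X]<\theta/8$. The interval $J$ has $N$ answers, and $|I|\ge\beta D/2=3\lambda hLD$.

**Step 1: fixing the other randomness.** Let $S$ be the set of cells probed during $I$. The parent of our node is uniform among $R/(\beta D)$ nodes with disjoint intervals. By (1),
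$$\mathbb E|S|\le\lambda n\,\beta D/R\le10\lambda\beta N\le w^4N/8,$$
where we used $\lambda\beta=O(w^3\log w)$.

Call an outcome *good* if $X\le\theta$, $|S|\le w^4N$, and at most $N/8$ of the answers in $J$ are wrong. By Markov's inequality, each condition fails with probability at most $1/8$. So the outcome is good with probability at least $1/2$. Let
$$U=(u_\rho)_{\rho\in I},\qquad Z=(z_{\rho,i})_{\rho\in J,\ i\in[m]}.$$
By averaging, fix the node, the monitor's random string, and all input choices other than $U$ and $Z$, so that the outcome is still good with probability at least $1/2$. The variables $U$ and $Z$ remain uniform and independent. The memory $\mu$ at the start of $I$ is now fixed. The set $S$ and the memory at the end of $I$ depend only on $U$.

**Step 2: patches.** A *patch* $\sigma$ is a set of at most $\theta$ addresses, with a content for each. The number of patches is at most
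$$(2^{2w}+1)^\theta\le2^{3w\theta}\le2^{hN/32}. \tag{3}$$
Given $\sigma$ and $Z$, overwrite $\mu$ with $\sigma$ and run the monitor on the stages $J$. Call the resulting $N$ answers the *prediction* of $\sigma$ for $Z$. If this run is undefined or does not halt, let the prediction be all zeros. The prediction does not depend on $U$. Say that $\sigma$ *serves* $(U,Z)$ if its prediction differs from the correct answers in at most $N/8$ positions.

Draw $U$ and $h$ copies $Z^1,\dots,Z^h$ of $Z$, all independent. Let $\mathcal E$ be the event that a single patch serves all of $(U,Z^1),\dots,(U,Z^h)$. We bound $\Pr[\mathcal E]$ from both sides.

**Step 3: the lower bound on $\Pr[\mathcal E]$.** Let $(U,Z)$ be good. Take the cells of $S$ that are probed during $J$, with their contents at the end of $I$. This is a patch. Every other cell probed during $J$ was untouched during $I$, so it still has its content from $\mu$ when $J$ starts. By induction on the probes, the patched run on $J$ equals the actual run. Hence this patch serves $(U,Z)$.

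Fix $U$, and suppose that $\pi(U)=\Pr_Z[(U,Z)\text{ is good}]$ is positive. Then $|S|\le w^4N$, and the patch just described is determined by a subset of $S$ of size at most $\theta$. Since $\theta\ge N/(400\log w)$, the number of such subsets is at most
$$\left(\frac{e\,w^4N}{\theta}\right)^{\theta}\le w^{5\theta}\le2^{N/40}.$$
So one patch serves $(U,Z)$ for at least a fraction $\pi(U)2^{-N/40}$ of all $Z$. By independence and Jensen's inequality,
$$\Pr[\mathcal E]\ge\mathbb E\big[\pi(U)^h\big]\,2^{-hN/40}\ge2^{-h-hN/40}. \tag{4}$$

**Step 4: the upper bound on $\Pr[\mathcal E]$.** Call a triple $(\nu,\rho,i)\in[h]\times J\times[m]$ a *repeat* if $z^\nu_{\rho,i}=z^{\nu'}_{\rho,i}$ for some $\nu'<\nu$. Reveal these strings one at a time, in increasing order of $\nu$. Whatever has been revealed, the next triple is a repeat with probability at most $h/2^L=1/h$. Since $h\ge16$, the probability that at least half of the $hDm$ triples are repeats is at most
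$$2^{hDm}\,h^{-hDm/2}\le h^{-hDm/4}=2^{-hN/8}. \tag{5}$$

Now fix $Z^1,\dots,Z^h$ such that fewer than half of the triples are repeats. Each triple accounts for $L$ answers, one for each $l\in[L]$. Call the answers of the non-repeats *fresh*. There are $F\ge hN/2$ fresh answers.

We claim that their correct values are independent uniform bits as $U$ varies. The correct answer at stage $\rho\in J$, in row $i$ and column $j$, is
$$\sum_{\rho'\in I}u_{\rho'}[i]\,v_{\rho'}[j]\;+\;(\text{a fixed bit}).$$
In a given row $i$, the fresh answers use the columns $(\rho,l,z^\nu_{\rho,i})$. These columns are distinct, and there are at most $hDL\le|I|/(3\lambda)$ of them. By (∗), the corresponding linear forms are independent. Different rows use disjoint variables. This proves the claim.

The $h$ predictions of a fixed patch are now fixed too. So its number of errors on fresh answers has distribution $\mathrm{Bin}(F,1/2)$. If the patch serves all $h$ copies, this number is at most $hN/8\le F/4$. By Hoeffding's inequality, this has probability at most $e^{-F/8}\le2^{-hN/16}$. A union bound using (3) and (5) gives
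$$\Pr[\mathcal E]\le2^{-hN/8}+2^{hN/32}\,2^{-hN/16}\le2^{1-hN/32}. \tag{6}$$

Inequalities (4) and (6) imply $N/32-N/40\le2$, that is, $N\le320$. This contradicts $N\ge m$ for large $n$. ∎

### Completing the proof

For each of the $H$ values of $D$ there are $R/(2D)$ late nodes. By (2), Lemma 7 and (1),
$$\mathbb E[P]\;\ge\;\sum_D\frac{R}{2D}\cdot\frac{DLm}{3200\log w}\;=\;\frac{H\,RLm}{6400\log w}\;=\;\Omega\!\left(\frac{n\log n}{(\log\log n)^2}\right).$$
Some stream in the support of the distribution has at least this expected cost. It is discrete, and $C=2m\le n$. This proves Theorem 3. ∎

Dividing all times by $C$ shows that the bound also holds when the clock constant is fixed to 1 and all spans equal $1/C$.
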